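\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title[Counting Hamilton cycles in sparse random graphs]{A short count of the Hamilton cycles\\ in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glebov and Krivelevich showed that $G(n,p)$ a.a.s.\ has $n!p^n(1-o(1))^n$ Hamilton cycles whenever $p\geq\frac{\ln n+\ln\ln n+\omega(1)}{n}$. We give a short proof of this theorem from first principles. Linear forests are counted greedily, and a deterministic lemma places almost all edges of each forest on a Hamilton cycle. No permanents, multiple exposure or special treatment of low-degree vertices are needed.
\end{abstract}

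\maketitle

\section{Introduction}

This note gives an elementary proof that, everywhere above the threshold for Hamiltonicity, the number of Hamilton cycles in $G(n,p)$ is typically within a factor $(1+o(1))^n$ of its mean $(n-1)!p^n/2$.

Following P\'osa~\cite{Posa}, Koml\'os and Szemer\'edi~\cite{KS} and Bollob\'as~\cite{Bol} located this threshold at $(\ln n+\ln\ln n)/n$. Bollob\'as~\cite{Bol} and Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} proved that the first graph of minimum degree two in the random graph process is a.a.s.\ Hamiltonian, and Cooper and Frieze~\cite{CF} found $(\ln n)^{(1-o(1))n}$ Hamilton cycles in it. For much denser random graphs, Janson~\cite{Janson} determined the limiting distribution of the count. The two theorems below are due to Glebov and Krivelevich~\cite{GK}, the first being their main result.

\begin{theorem}\label{main}
If $p\geq\frac{\ln n+\ln\ln n+\omega(1)}{n}$, then a.a.s.\ $G(n,p)$ has $n!p^n(1-o(1))^n$ Hamilton cycles.
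\end{theorem}

\begin{theorem}\label{hitting}
The first graph of minimum degree two in the random graph process a.a.s.\ has $(\ln n/e)^n(1+o(1))^n$ Hamilton cycles.
\end{theorem}

We derive both from the following statement, according to which one Hamilton cycle forces the right number of them.

\begin{theorem}\label{super}
Let $G\sim G(n,p)$, where $d=np\to\infty$. Then a.a.s.\ every Hamiltonian graph $G'\supseteq G$ on the same vertex set has at least $n!p^n\bigl(1-O(d^{-1/5}\ln d)\bigr)^n$ Hamilton cycles.
\end{theorem}

The lemma behind Theorem~\ref{super} also supplies the first Hamilton cycle in $G(n,p)$. Our proof of Theorem~\ref{main} therefore quotes only the inequalities of Markov, Chebyshev and Chernoff. For Theorem~\ref{hitting} we take the first cycle from~\cite{AKS,Bol}.

The proof in~\cite{GK} orients $G(n,p)$ at random and passes to a nearly regular subgraph. It then counts almost spanning $2$-factors by means of the Ore--Ryser theorem and the Egorychev--Falikman bound on permanents, and discards those with many cycles. The others are turned into Hamilton cycles by short sequences of rotations and fresh random edges, which requires control over the vertices of small degree. The directed analogue, due to Ferber, Kwan and Sudakov~\cite{FKS}, rests on the same permanent estimate. We keep the concluding double count of~\cite{GK}, which appears already in~\cite{Kri}. We also use rotations, but never need to bound their number.

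Several other ideas are borrowed. One perfect matching is used to produce many in~\cite{FKS}. Our count of forests imitates Pitman's proof of Cayley's formula~\cite{Pitman}. Rotating two parts of a path separately, and setting aside a largest non-expanding set, are familiar devices; see~\cite{HKS,GKM,DMMPS}. Lemma~\ref{exist} uses P\'osa's idea~\cite{Posa} of deleting one vertex, and a depth-first search argument from~\cite{BKS}. The results closest to Lemma~\ref{absorb} that we know of are those of Gishboliner, Krivelevich and Michaeli~\cite{GKM} and of Dragani\'c and Krivelevich~\cite{DK}, who extend suitably placed paths and linear forests of $G(n,p)$ to Hamilton cycles. Lemma~\ref{absorb} gives up a few edges, and in return it is deterministic and applies to every linear forest.

\subsection{Definitions and notation}

We write $h(G)$ for the number of Hamilton cycles of $G$, and $d=np$ throughout. An event holds \emph{a.a.s.} if its probability tends to $1$ as $n\to\infty$; in statements about random graphs, $n$ is assumed large. For vertex sets $A$ and $B$, which may intersect, $e(A,B)$ is the number of ordered pairs $(a,b)\in A\times B$ with $ab\in E(G)$. A \emph{linear forest} is a union of vertex-disjoint paths, where a single vertex counts as a path. On an oriented cycle, $x^+$ is the successor of $x$.

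For integers $1\leq k\leq m$, a graph is \emph{$(k,m)$-joined} if it has an edge between any two disjoint vertex sets of sizes at least $k$ and at least $m$. This property survives adding edges and deleting vertices.

We use Chernoff's inequality in the following form: if $X$ is a sum of independent random variables with values in $[0,1]$ and $0<\eps<1$, then $\Pr(X\leq(1-\eps)\E X)\leq\exp(-\eps^2\E X/2)$.

\subsection{Outline of the proofs}

\begin{itemize}
\item Lemmas~\ref{forests} and~\ref{random} show that $G(n,p)$ has many spanning linear forests with few paths.
\item Lemma~\ref{posa} is P\'osa's lemma. From it we obtain Lemma~\ref{insert}: in a joined graph, almost any pair of vertices of a long cycle can be made consecutive, while hardly changing the cycle outside a prescribed small set.
\item Lemma~\ref{absorb} applies this to the edges of a linear forest, and Lemma~\ref{exist} applies it to find one Hamilton cycle in $G(n,p)$.
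\item Every one of our forests is thus close to a Hamilton cycle, while a Hamilton cycle is close to few forests. The theorems follow.
\end{itemize}

\section{The proofs}

For $G\sim G(n,p)$ we have $\E h(G)=(n-1)!p^n/2$, so by Markov's inequality
\begin{equation}\label{upper}
h(G)\leq n!p^n\quad\text{a.a.s.}
\end{equation}
Towards the lower bound, we begin by counting linear forests.

\begin{lemma}\label{forests}
Let $1\leq m<n$ and $q>0$, and let $G$ be a graph on $n$ vertices in which
\begin{equation}\label{dense}
e(A,B)\geq qj^2+j\quad\text{whenever }|A|=|B|=j\geq m.
\end{equation}
Then $G$ has at least $n!q^n/(2qm)^m$ spanning linear forests with exactly $m$ paths.
\end{lemma}

\begin{proof}
Start with $n$ one-vertex directed paths. As long as there are $j>m$ paths, add an edge of $G$ from the last vertex of one path to the first vertex of another. To count the choices, apply~\eqref{dense} to the set $A$ of last vertices and the set $B$ of first vertices. Only $j$ pairs in $A\times B$ lie within a single path, so there are at least $qj^2$ choices.

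A run of this procedure is determined by the final forest, the directions of its $m$ paths and the order of its $n-m$ edges. The number of forests is therefore at least
\[
\frac{\prod_{j=m+1}^n qj^2}{2^m(n-m)!}=\binom nm\frac{n!q^n}{(2q)^m\,m!}\geq\frac{n!q^n}{(2qm)^m}.\qedhere
\]
\end{proof}

The next lemma is the only use of randomness in the proof of Theorem~\ref{super}.

\begin{lemma}\label{random}
Suppose that $d\to\infty$, and put $\eps=d^{-1/5}$, $m=\lceil\eps n\rceil$ and $q=(1-2\eps)p$. Then a.a.s.\ $G(n,p)$ satisfies~\eqref{dense} and has at most $(d-1)n$ edges.
\end{lemma}

\begin{proof}
Fix $A$ and $B$ of size $j\geq m$, and let $\mu=\E\,e(A,B)\geq pj^2-j$. Since $\eps pj\geq\eps^2d\geq2$, we have $(1-\eps)\mu\geq qj^2+j$ and $\mu\geq pj^2/2\geq\eps^2dn/2$. By Chernoff's inequality for $e(A,B)/2$, the pair $A,B$ violates~\eqref{dense} with probability at most
\[
\exp(-\eps^2\mu/4)\leq\exp(-d^{1/5}n/8)=o(4^{-n}).
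\]
There are at most $4^n$ pairs. The number of edges is binomial with mean at most $dn/2$, so Chebyshev's inequality gives the second assertion.
\end{proof}

We turn to rotations. If $v_1\ldots v_\ell$ is a path and $v_iv_\ell$ is an edge with $i<\ell$, then the \emph{rotation with pivot $v_i$} produces the path $v_1\ldots v_iv_\ell v_{\ell-1}\ldots v_{i+1}$ (the same path if $i=\ell-1$). The vertex set and the first vertex stay the same. The only edge that can be lost is $v_iv_{i+1}$, which joins the pivot to the new last vertex.

\begin{lemma}[P\'osa~\cite{Posa}]\label{posa}
Let $P$ be a path in a graph and let $W\subseteq V(P)$. Let $R$ be the set of last vertices of the paths obtained from $P$ by zero or more rotations with pivots in $W$. If $u\in W$ is adjacent to a vertex of $R$, then $R$ contains $u$ or a neighbor of $u$ along $P$.
\end{lemma}

\begin{proof}
Suppose not. Then no edge of $P$ at $u$ is ever lost, so $u$ has the same neighbors along all these paths. Take one whose last vertex is adjacent to $u$, and rotate it with pivot $u$. The new last vertex is a neighbor of $u$ along $P$, a contradiction.
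\end{proof}

The following lemma is our main tool. It makes no assumption on degrees or on the expansion of small sets.

\begin{lemma}\label{insert}
Let $H$ be a cycle in a $(k,m)$-joined graph $G$, and let $U\subseteq V(H)$ have size $28m$. There is a set $D$ of at most $8k$ vertices with the following property. For either orientation of $H$ and any distinct $x,y\in V(H)\setminus D$, the graph $G+xy$ has a cycle with vertex set $V(H)$ that contains $xy$ and all edges of $H-U$, except possibly $xx^+$ and $yy^+$.
\end{lemma}

\begin{proof}
Cut $H$ into four vertex-disjoint arcs meeting $U$ in sets $U_1,\ldots,U_4$ of size $7m$. For $R\subseteq V(H)$, let $\overline R$ consist of $R$ and its neighbors along $H$. Call $R$ \emph{$i$-closed} if $G$ has no edge between $R$ and $U_i\setminus\overline R$. The empty set is $i$-closed, and so is any union of $i$-closed sets. An $i$-closed set $R$ with $|R|\leq2m$ has $|U_i\setminus\overline R|\geq 7m-6m=m$, and hence $|R|<k$.

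Let $B_i$ be a largest $i$-closed set of size less than $k$. Then
\begin{equation}\label{closed}
\text{every $i$-closed set $R$ with $|R|\leq m$ is contained in $B_i$.}
\end{equation}
Indeed, $R\cup B_i$ is $i$-closed and has size at most $2m$, so it has size less than $k$ and must equal $B_i$. Let $D$ be the set of all vertices having a neighbor along $H$ in $B_1\cup\dots\cup B_4$. Then $|D|\leq8k$.

Now orient $H$ and take distinct $x,y\in V(H)\setminus D$, so that $x^+$ and $y^+$ lie in no $B_i$. If $xy\in E(H)$, then $H$ is the required cycle. Otherwise
\[
P=H-xx^+-yy^++xy
\]
is a path on $V(H)$ with ends $x^+$ and $y^+$. Two of the four arcs contain neither $x$ nor $y$, and these are disjoint subpaths of $P$. Delete an edge $ab$ of $P$ separating them. This leaves a path $P_1$ from $a$ to $x^+$ containing some $U_i$, and a path $P_2$ from $b$ to $y^+$ containing some $U_j$, where $x,y\notin U_i\cup U_j$.

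Apply Lemma~\ref{posa} in $G+xy$ to $P_1$ with $W=U_i$, and let $R_1$ be the set of last vertices. Since $x,y\notin U_i$, the neighbors of a vertex of $U_i$ along $P_1$ are also its neighbors along $H$. Thus $R_1$ is $i$-closed. It contains $x^+\notin B_i$, so $|R_1|>m$ by~\eqref{closed}. In the same way, rotating $P_2$ with pivots in $U_j$ gives a set $R_2$ of more than $m$ last vertices.

The sets $R_1$ and $R_2$ are disjoint, so $G$ has an edge $r_1r_2$ with $r_1\in R_1$ and $r_2\in R_2$. The rotated paths from $a$ to $r_1$ and from $b$ to $r_2$, together with $ab$ and $r_1r_2$, form a cycle on $V(H)$. This cycle contains every edge of $P$ that avoids $U_i\cup U_j$, including $xy$.
\end{proof}

Inserting one edge of a forest may cost us another. If the edges are taken in their natural order, however, only a later edge can be lost.

\begin{lemma}\label{absorb}
Let $G$ be a Hamiltonian $(m,m)$-joined graph on at least $28m$ vertices. For every linear forest $F\subseteq G$, some Hamilton cycle of $G$ contains all but at most $72m$ edges of $F$.
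\end{lemma}

\begin{proof}
Fix a set $U$ of $28m$ vertices. List the edges of $F-U$ as $e_1,e_2,\ldots$ by walking along its paths one after another. Choose a Hamilton cycle $H$ maximizing $\sum_{i:\,e_i\in E(H)}2^{-i}$, and let $D$ be given by Lemma~\ref{insert}.

Suppose that some $e_i=xy$, traversed from $x$ to $y$, avoids $D$ and is not in $H$. None of $e_1,\ldots,e_{i-1}$ contains $y$, and at most one contains $x$. We can therefore orient $H$ so that neither $xx^+$ nor $yy^+$ is among them. Lemma~\ref{insert} then gives a Hamilton cycle of $G$ that gains $e_i$ and loses none of $e_1,\ldots,e_{i-1}$, contrary to the choice of $H$.

Hence every edge of $F$ outside $H$ meets $U\cup D$, and $F$ has at most $2(28m+8m)=72m$ such edges.
\end{proof}

A second application of Lemma~\ref{insert} recovers the classical threshold theorem~\cite{KS,Bol}. A reader content to quote that theorem may skip the proof.

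\begin{lemma}\label{exist}
If $d\geq\ln n+\ln\ln n+\omega(1)$, then $G\sim G(n,p)$ is a.a.s.\ Hamiltonian.
\end{lemma}

\begin{proof}
In this proof let $m=\lfloor n/40\rfloor$ and $k=\lceil80/p\rceil\leq m$. The probability that $G$ is not $(k,m)$-joined is at most $3^ne^{-pkm}=o(1)$. Fix a vertex $v$, reveal $G-v$, and suppose that $G-v$ is $(k,m)$-joined.

Run depth-first search on $G-v$. The stack always forms a path, and no edge joins a finished vertex to an unvisited one. At some moment the finished and the unvisited vertices are equally many, so there are fewer than $m$ of each. An edge between the first $m$ and the last $m$ vertices of the stack then closes a cycle of length at least $n-4m\geq36m$.

Let $H$ be a longest cycle of $G-v$. Apply Lemma~\ref{insert} in $G-v$ with any $U$, and put $W=V(H)\setminus D$, so that $|W|\geq28m$. If a vertex $z\notin V(H)$ has two neighbors $x,y\in W$, then replacing $xy$ by $xzy$ in the cycle given by the lemma yields a cycle on $V(H)\cup\{z\}$. Consequently each vertex of $G-v$ outside $H$ has at most one neighbor in $W$. There are fewer than $k$ such vertices, since $k$ of them would have at least $28m-k\geq m$ common non-neighbors in $W$. Thus $|W|\geq n-9k$.

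Now reveal the edges at $v$. As $pk\leq81$, the probability that $v$ has fewer than two neighbors in $W$ is at most
\[
(1+np)(1-p)^{n-9k-1}=O(de^{-d})=o(1/n).
\]
If $v$ has two such neighbors, then $G$ has a cycle longer than $H$, so $v$ lies on every longest cycle of $G$. When $G$ is $(k,m)$-joined, so is every $G-v$. By the union bound over $v$, a longest cycle of $G$ therefore a.a.s.\ contains all vertices.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{super}]
Take $\eps$, $m$ and $q$ from Lemma~\ref{random}, and assume that $G$ satisfies its conclusion. Since $2qm\leq d$, Lemma~\ref{forests} gives at least $n!q^nd^{-m}$ spanning linear forests $F\subseteq G$ with $n-m$ edges each.

Let $G'\supseteq G$ be Hamiltonian. It is $(m,m)$-joined by~\eqref{dense}, so Lemma~\ref{absorb} assigns to each $F$ a Hamilton cycle $H$ of $G'$ with $|E(F)\setminus E(H)|\leq72m$, and hence $|E(H)\setminus E(F)|\leq73m$. Given $H$, the forest $F$ is determined by $E(F)\triangle E(H)$, which consists of at most $145m$ of the at most $dn$ edges of $G\cup H$. By the bound $\sum_{i\leq t}\binom Ni\leq(eN/t)^t$ for $1\leq t\leq N$, the number of forests assigned to $H$ is at most
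\[
\left(\frac{edn}{145m}\right)^{145m}\leq(d/\eps)^{145m}=d^{174m}.
\]
It follows that
\[
h(G')\geq n!p^n(1-2\eps)^nd^{-175m}=n!p^n\bigl(1-O(\eps\ln d)\bigr)^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound is~\eqref{upper}. By Lemma~\ref{exist} we may a.a.s.\ take $G'=G$ in Theorem~\ref{super}, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hitting}]
Generate the process by giving the edges of $K_n$ independent uniform labels in $[0,1]$ and adding them in increasing order. The edges with label at most $p$ form a graph $G_p\sim G(n,p)$. Let $G'$ be the first graph of minimum degree two, and put $p_1=\ln n/n$ and $p_2=(\ln n+2\ln\ln n)/n$.

A.a.s.\ $G_{p_1}$ has a vertex of degree at most one and $G_{p_2}$ has none (see~\cite{Book}), so that $G_{p_1}\subseteq G'\subseteq G_{p_2}$. Also, $G'$ is a.a.s.\ Hamiltonian~\cite{AKS,Bol}. Theorem~\ref{super} for $G_{p_1}$ and~\eqref{upper} for $G_{p_2}$ now show that a.a.s.
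\[
n!p_1^n(1-o(1))^n\leq h(G')\leq n!p_2^n.
\]
By Stirling's formula, both bounds are $(\ln n/e)^n(1+o(1))^n$.
\end{proof}

\section{Concluding remarks}

The threshold enters the proof of Theorem~\ref{main} only through the estimate $de^{-d}=o(1/n)$ in Lemma~\ref{exist}. The count itself is deterministic: it needs one Hamilton cycle, the lower bound~\eqref{dense} on edge densities, and an upper bound on the total number of edges.

Neither the constants nor the error term in Theorem~\ref{super} have been optimized. The double count is too coarse to address the question, raised in~\cite{GK}, of extending Janson's limiting distribution~\cite{Janson} to sparse random graphs.

\end{document}
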